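\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mbr}{\mathbb{R}}
\newcommand{\mbc}{\mathbb{C}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{subsection}

\begin{document}
\title{A rigidity theorem for the two highest projection functions of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that every convex body in $\mbr^4$ of constant $2$-brightness and constant $3$-brightness is a ball. This settles, in dimension four and without any regularity assumption, one of the two cases of Nakajima's problem which Howard and Hug left open for smooth bodies. In higher dimensions we settle this case for bodies with sufficiently pinched radii of curvature.
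\end{abstract}

\section*{Introduction}

The $k$-th projection function of a convex body $K\subset\mbr^n$ assigns to a $k$-dimensional subspace $E$ the volume $V_k(K|E)$ of the orthogonal projection of $K$. If this function is constant, $K$ is said to have constant $k$-brightness. For every $1\le k\le n-1$ there are such bodies which are not balls (see \cite{Firey}, and \cite[Chapter 3]{Gardner} for a survey). In 1926 Nakajima \cite{Nakajima} showed that a body in $\mbr^3$ with $C^2$ boundary is a ball if both of its projection functions are constant. Chakerian \cite{Chakerian} extended this to relative geometry, where a centrally symmetric body $K_0$ replaces the ball and the projection functions of $K$ are proportional to those of $K_0$. The smoothness assumption on $K$ was removed only in 2006, by Howard \cite{Howard}.\\

In $\mbr^n$ one asks whether constant $i$-brightness and constant $j$-brightness, for some $i<j$, force $K$ to be a ball (cf. \cite{GSW}). For bodies with $C^2$ support function Howard and Hug \cite{HH1} proved this, also in the relative form, for all pairs except
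\[
(i,j)=(1,n-1)\qquad\text{and}\qquad (i,j)=(n-2,n-1)\, .
\]
They treated these two pairs for smooth bodies of revolution. For general convex bodies the answer is known to be positive when $j\le n-2$ and $(i,j)\neq(1,n-2)$, by Hug \cite{Hug}, and for $(1,n-2)$ when $n=4,5$, by \cite{Howard, HH2}. None of these results on general bodies allows $j=n-1$ when $n\ge4$. In \cite{HH1,HH2,Hug} the hypotheses are turned into algebraic equations for the radii of curvature at antipodal normals. For the pair $(n-2,n-1)$ there are $n$ such equations in $2n-2$ radii, so that they are far from determining the curvature.\\

In this paper we settle the pair $(n-2,n-1)$ for $n=4$, for arbitrary convex bodies and in the relative form (Theorem \ref{thm:four}). Instead of solving the pointwise equations we eliminate $K$ from them. The $k$-th projection function determines the power sum $K^k+(-K)^k$ inside mixed volumes. Newton's identity for two variables then gives a cubic equation for the difference body $K+(-K)$. After a suitable multiple of $K_0$ has been split off from the difference body, this equation forces equality in the Alexandrov--Fenchel inequality. For $n\ge5$ we do not obtain a complete solution. There we prove that no counterexample, smooth or not, has all its radii of curvature close to one (Theorem \ref{thm:local}). Our arguments say nothing about the pair $(1,n-1)$.\\

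The paper is organized as follows. After fixing notation we translate proportionality of projection functions into identities between mixed volumes (Proposition \ref{prop:power}). In dimension four we find a summand of the difference body (Lemma \ref{lem:summand}), derive the cubic equation (Lemma \ref{lem:cubic}) and deduce that $K$ has constant relative width (Proposition \ref{prop:width}). This reduces the theorem to a known case. In higher dimensions Newton's identity is replaced by an $L^2$ estimate based on the Hodge--Riemann relations in degree two (Lemma \ref{lem:HR}).

\section{Preliminaries}

The first subsection collects what we need about mixed volumes and about second derivatives of support functions. The second one treats a single proportional projection function. The last one contains a fact from multilinear algebra which is used only for $n\ge5$.

\subsection{Mixed volumes}

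Let $n\ge4$ and $d:=n-1$. We denote by $B$ the unit ball of $\mbr^n$ and by $S^d$ its boundary. A convex body is a compact convex set with interior points. It is smooth if it has a unique supporting hyperplane at every boundary point. A body with a smooth Minkowski summand is smooth. Our general reference is \cite{Schneider}.

The support function $h_K$ is twice differentiable at almost every $u\in S^d$. We write $L_K(u)$ for its Hessian restricted to $u^\perp$. This is a positive semidefinite endomorphism whose eigenvalues are the radii of curvature. The mixed volume $V$ and the operator $L$ extend by linearity to differences of support functions. We have
\begin{equation}\label{eq:mixed}
V(K_1,\ldots,K_d,P)=\frac1n\int_{S^d}h_P\,dS(K_1,\ldots,K_d)\, .
\end{equation}
By a theorem of Alexandrov, the absolutely continuous part of the surface area measure of $K$ has density $\det L_K$. By polarization, the absolutely continuous part of the mixed area measure $S(K_1,\ldots,K_d)$ has as its density the mixed discriminant $D(L_{K_1},\ldots,L_{K_d})$. If the support functions are of class $C^{1,1}$ on $S^d$, there is no singular part. Denoting by $\cof X$ the cofactor matrix, we have
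\begin{equation}\label{eq:cof}
D(X,\ldots,X,Y)=\frac1d\tr(\cof X\cdot Y)\qquad\text{and}\qquad X\cof X=(\det X)I
\end{equation}
for real symmetric $X$ and $Y$.

\begin{thm}\cite[Theorems 7.3.1 and 7.6.8]{Schneider}\label{thm:AF}
For convex bodies $P,Q$ and $\mathcal C=(C_1,\ldots,C_{n-2})$ one has
\[
V(P,Q,\mathcal C)^2\ \ge\ V(P,P,\mathcal C)\,V(Q,Q,\mathcal C)\, .
\]
If all $C_i$ are smooth, equality holds only if $P$ and $Q$ are homothetic.
\end{thm}

\begin{defn}
A gauge is a smooth convex body $K_0=-K_0$ such that $h_{K_0}$ is of class $C^{1,1}$ on $S^d$ and $L_{K_0}$ is positive definite almost everywhere.
\end{defn}

The ball is a gauge, and so is every origin-symmetric body with $C^2$ boundary of positive Gauss curvature.

\begin{lem}\label{lem:rolling}
Let $K_0$ be a gauge, $M$ a convex body and $t>0$. If $L_M\ge tL_{K_0}$ almost everywhere, then $tK_0$ is a summand of $M$.
\end{lem}
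\begin{proof}
The distributional Hessian of a convex function is a positive semidefinite matrix-valued measure, whose absolutely continuous part is given by the pointwise Hessian (cf. \cite[Sections 6.3 and 6.4]{EG}). Its singular part is therefore positive semidefinite. The Hessian of $h_{K_0}$ has no singular part on $\mbr^n\setminus\{0\}$. Hence $h_M-th_{K_0}$ has positive semidefinite distributional Hessian there. It is thus convex on every segment which avoids the origin, and by continuity on all of $\mbr^n$. Being positively homogeneous, it is a support function.
\end{proof}

\subsection{Projection functions}

We write $K[k]$ for $k$ copies of $K$. The pointwise identities in the next proposition are due to Haab \cite{Haab} and to Howard and Hug \cite{HH1,HH2}. We also need the identity between mixed volumes, which takes the singular parts of the area measures into account. We deduce all of them from Alesker's irreducibility theorem \cite{Alesker}. It states that the space of continuous, translation invariant, even valuations of degree $k$ has no non-zero proper closed $GL(n)$-invariant subspace.

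\begin{prop}\label{prop:power}
Let $K$ be a convex body, $K_0$ a gauge and $1\le k\le d$. Assume that $V_k(K|E)=\alpha V_k(K_0|E)$ for all $k$-dimensional subspaces $E$. Then
\begin{equation}\label{eq:power}
V(K[k],\mathcal P)+V((-K)[k],\mathcal P)=2\alpha\,V(K_0[k],\mathcal P)
\end{equation}
for every tuple $\mathcal P$ of $n-k$ differences of support functions. In particular
\begin{equation}\label{eq:quermass}
V(K[k],K_0[n-k])=\alpha\,V_n(K_0)\, .
\end{equation}
Moreover, almost everywhere on $S^d$ we have
\begin{align}
\det L_K+\det L_{-K}&=2\alpha\det L_{K_0} &&\text{if } k=d\, ,\label{eq:detsum}\\
\cof L_K+\cof L_{-K}&=2\alpha\cof L_{K_0} &&\text{if } k=d-1\, .\label{eq:cofsum}
\end{align}
\end{prop}
\begin{proof}
The valuations $M\mapsto V_k(M|E)$ span a non-zero $GL(n)$-invariant space of even valuations of degree $k$. This span is dense, so $\varphi(K)=\alpha\varphi(K_0)$ for every continuous, translation invariant, even valuation $\varphi$ of degree $k$. The choice
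\[
\varphi(M)=V(M[k],\mathcal P)+V((-M)[k],\mathcal P)
\]
gives \eqref{eq:power}. For $\mathcal P=K_0[n-k]$ the two terms on the left are equal, which gives \eqref{eq:quermass}.

Differences of support functions are dense in $C(S^d)$. Hence, by \eqref{eq:mixed}, the identity \eqref{eq:power} also holds for mixed area measures, with $\mathcal P$ shortened by one entry. For $k=d$ the comparison of absolutely continuous parts gives \eqref{eq:detsum}. For $k=d-1$ it shows, by \eqref{eq:cof}, that both sides of \eqref{eq:cofsum} have almost everywhere the same trace against $L_P$, for any fixed body $P$. Let $P$ run through a countable dense set of centred ellipsoids. Then the $L_P(u)$ span the symmetric endomorphisms of $u^\perp$ for every $u$, and \eqref{eq:cofsum} follows.
\end{proof}

\subsection{Products of symmetric endomorphisms}\label{sec:forms}

Let $U$ be a Euclidean space of dimension $d\ge4$. To a symmetric endomorphism $X$ of $U$ we associate the real $(1,1)$-form $\sqrt{-1}\sum X_{jk}\,dz_j\wedge d\bar z_k$ on $U\otimes\mbc$, written in an orthonormal basis. The identity corresponds to the K\"ahler form $\omega$. In this subsection and in Subsection \ref{sec:higher}, products are wedge products. For a $(k,k)$-form $\Phi$ define the number $\langle\Phi\rangle$ by
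\[
\Phi\,\omega^{d-k}=\langle\Phi\rangle\,\omega^d\, .
\]
Then $\langle X_1\cdots X_k\rangle=D(X_1,\ldots,X_k,I,\ldots,I)$, and the form $X^{d-1}$ is a linear function of $\cof X$. We denote by $|\cdot|$ the usual norm on forms.

\begin{lem}\label{lem:HR}
There are $c,C>0$, depending only on $d$, such that every real $(2,2)$-form $T$ satisfies
\[
\langle T^2\rangle\ \ge\ c\,|T|^2-C\,|T\omega^{d-3}|^2\, .
\]
\end{lem}
\begin{proof}
We use the Lefschetz decomposition and the Hodge--Riemann relations of linear algebra (cf. \cite[Section 1.2]{Huybrechts}). Write $T=W+X\omega$, where $W\omega^{d-3}=0$ and $X$ is of type $(1,1)$. Multiplication by $\omega^{d-2}$ is injective on $(1,1)$-forms, so $|X|\le C|T\omega^{d-3}|$. Moreover $\langle T^2\rangle=\langle W^2\rangle+\langle X^2\rangle$, and $\langle W^2\rangle$ is a positive definite quadratic form in the real primitive $(2,2)$-form $W$.
\end{proof}

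\section{The rigidity theorem}

We begin with the known case to which the four-dimensional theorem will be reduced. The results are stated in the second subsection and proved in the last two.

\subsection{The case of constant width}

For a convex body $K$ and a gauge $K_0$ we put, almost everywhere on $S^d$,
\begin{equation}\label{eq:rel}
L:=L_{K_0}^{-1/2}L_K\,L_{K_0}^{-1/2}\, ,\qquad L':=L_{K_0}^{-1/2}L_{-K}\,L_{K_0}^{-1/2}\, .
\end{equation}
Since $\det$ and $\cof$ are multiplicative, \eqref{eq:detsum} and \eqref{eq:cofsum} become $\det L+\det L'=2\alpha$ and $\cof L+\cof L'=2\alpha I$, respectively.

Up to the precise assumptions on the gauge, the following statement is contained in \cite{Howard, HH2}. We include its short proof.

\begin{prop}\label{prop:known}
Let $K\subset\mbr^4$ be a convex body and $K_0$ a gauge with the same second projection function. If $K+(-K)=2mK_0$ for some $m>0$, then $K$ is homothetic to $K_0$.
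\end{prop}
\begin{proof}
We can write $L=mI+A$ and $L'=mI-A$. The cofactor of a $3\times3$ matrix is quadratic in its entries, so $\cof L+\cof L'=2I$ reads
\[
\cof A=(1-m^2)I\, .
\]
Taking determinants gives $(1-m^2)^3=(\det A)^2\ge0$, hence $m\le1$. On the other hand $V(K,K_0[3])=mV_4(K_0)$, and $V(K[2],K_0[2])=V_4(K_0)$ by \eqref{eq:quermass}. Theorem \ref{thm:AF}, applied to $K,K_0$ and $\mathcal C=(K_0,K_0)$, shows that $m\ge1$, with equality only if $K$ is homothetic to $K_0$.
\end{proof}

\subsection{Statement of results}

Our main result makes no regularity or symmetry assumption on $K$.

\begin{thm}\label{thm:four}
Let $K\subset\mbr^4$ be a convex body and $K_0$ a gauge. Assume that there are constants $\alpha,\beta>0$ such that
\[
V_2(K|E)=\alpha V_2(K_0|E)\qquad\text{and}\qquad V_3(K|F)=\beta V_3(K_0|F)
\]
for all subspaces $E$ of dimension two and $F$ of dimension three. Then $K$ is homothetic to $K_0$.
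\end{thm}

Taking $K_0=B$ and using Proposition \ref{prop:known}, we get the following.

\begin{cor}
A convex body of constant $2$-brightness in $\mbr^4$ is a ball as soon as one of its other two projection functions is constant.
\end{cor}

In higher dimensions we have a local statement. Its hypothesis bounds the radii of curvature, but allows them to be discontinuous.

\begin{thm}\label{thm:local}
For every $n\ge5$ there is an $\varepsilon>0$ with the following property. Let $K\subset\mbr^n$ be a convex body which has $(1-\varepsilon)B$ as a summand and is itself a summand of $(1+\varepsilon)B$. If $K$ has constant $(n-2)$-brightness and constant $(n-1)$-brightness, then $K$ is a ball.
\end{thm}

\subsection{Proof in dimension four}

Throughout this subsection $K$ and $K_0$ are as in Theorem \ref{thm:four}. After dilating $K$ we may assume that $\alpha=1$. The numbers $v_k:=V(K[k],K_0[4-k])/V_4(K_0)$ satisfy $v_0=v_2=1$ and $v_3=\beta$ by \eqref{eq:quermass}. Theorem \ref{thm:AF} gives $v_1^2\ge v_0v_2$ and $v_2^2\ge v_1v_3$, hence
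\[
0<\beta\le1\, .
\]
We denote by $M:=K+(-K)$ the difference body.

\begin{lem}\label{lem:summand}
The body $\beta K_0$ is a summand of $M$.
\end{lem}
\begin{proof}
With the notation \eqref{eq:rel} we have almost everywhere
\[
\cof L+\cof L'=2I\qquad\text{and}\qquad\det L+\det L'=2\beta\, .
\]
The matrix $2I-\cof L=\cof L'$ is positive semidefinite and commutes with $L$. Therefore
\[
2L-(\det L)I=L\,(2I-\cof L)\ \ge\ 0\, .
\]
In the same way $2L'\ge(\det L')I$. Adding the two inequalities gives $L+L'\ge\beta I$, that is, $L_M\ge\beta L_{K_0}$. Now apply Lemma \ref{lem:rolling}.
\end{proof}

\begin{lem}\label{lem:cubic}
For every convex body $P$ we have
\begin{equation}\label{eq:cubic}
V(M[3],P)-6\,V(M,K_0[2],P)+4\beta\,V(K_0[3],P)=0\, .
\end{equation}
\end{lem}
\begin{proof}
The polynomial identity
\[
(x+y)^3=3(x+y)(x^2+y^2)-2(x^3+y^3)
\]
and the multilinearity of mixed volumes give
\begin{align*}
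V(M[3],P)={}&3\big(V(K[2],M,P)+V((-K)[2],M,P)\big)\\
&-2\big(V(K[3],P)+V((-K)[3],P)\big)\, .
\end{align*}
By \eqref{eq:power} the first bracket equals $2V(K_0[2],M,P)$ and the second one equals $2\beta V(K_0[3],P)$.
\end{proof}

Testing a linear relation between area measures against two different bodies is a classical device in uniqueness proofs for Weingarten hypersurfaces. Applied directly to \eqref{eq:cubic}, it does not force equality in Theorem \ref{thm:AF}, because the coefficients change sign twice. Lemma \ref{lem:summand} allows us to remove the constant term.

\begin{prop}\label{prop:width}
There is an $m>0$ such that $M=2mK_0$.
\end{prop}
\begin{proof}
The polynomial $t^3-6t+4\beta$ is positive at $t=0$ and takes the value $\beta^3-2\beta<0$ at $t=\beta$. Let $r\in(0,\beta)$ be a root. By Lemma \ref{lem:summand} we can write
\[
M=N+rK_0\, ,
\]
where the compact convex set $N$ has $(\beta-r)K_0$ as a summand. In particular $N$ is a smooth convex body. Substituting into \eqref{eq:cubic} and using $r^3-6r+4\beta=0$, we obtain
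\begin{equation}\label{eq:shifted}
V(N[3],P)+3r\,V(N[2],K_0,P)=(6-3r^2)\,V(N,K_0[2],P)\, .
\end{equation}
Put $w_k:=V(N[k],K_0[4-k])>0$ and $\lambda_k:=w_k/w_{k-1}$. The choices $P=K_0$ and $P=N$ in \eqref{eq:shifted} give
\[
w_3+3rw_2=(6-3r^2)w_1\qquad\text{and}\qquad w_4+3rw_3=(6-3r^2)w_2\, .
\]
Dividing by $w_1$ and by $w_2$, respectively, we find
\[
\lambda_2(\lambda_3+3r)=\lambda_3(\lambda_4+3r)\, .
\]
By Theorem \ref{thm:AF} we have $\lambda_2\ge\lambda_3\ge\lambda_4>0$. As $r>0$, it follows that $\lambda_2=\lambda_3$, which means $w_2^2=w_1w_3$. This is equality in Theorem \ref{thm:AF} for the bodies $N,K_0$ and $\mathcal C=(N,K_0)$. Both entries of $\mathcal C$ are smooth, so $N$ is homothetic to $K_0$. Then so is $M$. Since $M$ and $K_0$ are symmetric about the origin, $M$ is a dilate of $K_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
With the normalization $\alpha=1$, the bodies $K$ and $K_0$ have the same second projection function. By Proposition \ref{prop:width} we can apply Proposition \ref{prop:known}.
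\end{proof}

\subsection{Proof in higher dimensions}\label{sec:higher}

We now have $d\ge4$, and we use the notation of Subsection \ref{sec:forms} in each tangent space $u^\perp$. Integrals and the $L^2$ norm $\|\cdot\|$ refer to the uniform probability measure on $S^d$. The letter $C$ and the symbol $O$ stand for constants which depend only on $n$. For functions $f_0,\ldots,f_d$ of class $C^{1,1}$ on $S^d$, formula \eqref{eq:mixed} reads
\begin{equation}\label{eq:bracket}
[f_0,\ldots,f_d]:=\frac{V(f_0,\ldots,f_d)}{V_n(B)}=\int f_0\,\langle L_{f_1}\cdots L_{f_d}\rangle\, .
\end{equation}
The left hand side is symmetric, so any entry can be used as the weight $f_0$. Combining this symmetry with a pointwise Hodge--Riemann inequality is the Bochner method. It was applied to the Alexandrov--Fenchel inequality in \cite{SvH}, and we use it here in degree two.

\begin{proof}[Proof of Theorem \ref{thm:local}]
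Let $\varepsilon<1/2$. By hypothesis $h_K$ is of class $C^{1,1}$, we have $(1-\varepsilon)I\le L_K\le(1+\varepsilon)I$, and $K$ lies between two balls of radii $1-\varepsilon$ and $1+\varepsilon$. After a translation and a dilation we can therefore write
\[
h_K=1+q+p\, ,\qquad h_{-K}=1+q-p\, ,
\]
where $q$ is even with $\int q=0$, the function $p$ is odd, and $p$, $q$, $A:=L_p$ and $Q:=L_q$ are all bounded by $C\varepsilon$. Put
\[
R:=A^2\, ,\qquad \gamma:=\int\langle R\rangle\, ,\qquad T:=R-\gamma\omega^2\, ,\qquad\rho:=|Q|+|R|\, ,\qquad\delta:=\|\rho\|\, .
\]
Then $\rho\le C\varepsilon$ and $|\gamma|\le C\delta$. We have $\int\langle Q\rangle=\int q=0$. By \eqref{eq:bracket} and the Poincar\'e inequality on the sphere,
\begin{equation}\label{eq:gamma}
\gamma=\int p\,\langle A\rangle=\int\Big(p^2-\frac1d|\nabla p|^2\Big)\le0\, ,
\end{equation}
with equality only if $p$ is linear. We will show that $\delta=0$ when $\varepsilon$ is small.

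\emph{The pointwise identities.} By \eqref{eq:detsum} and \eqref{eq:cofsum} there are constants $\alpha_k$ such that
\[
(\omega+Q+A)^k+(\omega+Q-A)^k=2\alpha_k\omega^k\qquad\text{for } k=d-1,d\, .
\]
Only even powers of $A$ survive on the left, so
\begin{equation}\label{eq:expand}
kQ\omega^{k-1}+\binom k2R\omega^{k-2}=(\alpha_k-1)\omega^k+O(\rho^2)\, .
\end{equation}
Applying $\langle\cdot\rangle$ and integrating gives
\begin{equation}\label{eq:alpha}
\alpha_k-1=\binom k2\gamma+O(\delta^2)\, .
\end{equation}
We insert this into \eqref{eq:expand}. Since $\|\rho^2\|+\delta^2\le C\varepsilon\delta$, we get
\begin{equation}\label{eq:linear}
\Big\|Q\omega^{k-1}+\frac{k-1}2\,T\omega^{k-2}\Big\|\le C\varepsilon\delta\qquad\text{for } k=d-1,d\, .
\end{equation}
Applying $\langle\cdot\rangle$ for both values of $k$ and eliminating $\langle T\rangle$ shows that $\|\langle Q\rangle\|\le C\varepsilon\delta$. Now $d\,\langle Q\rangle=(\Delta+d)q$, and the elliptic operator $\Delta+d$ has no kernel on even functions. Hence $\|Q\|\le C\|\langle Q\rangle\|$. Together with \eqref{eq:linear} for $k=d-1$, this proves
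\begin{equation}\label{eq:small}
\|Q\|+\|T\omega^{d-3}\|\le C\varepsilon\delta\, .
\end{equation}

\emph{The integral identity.} We apply \eqref{eq:power} with $k=d-1$ and $\mathcal P=(p,p)$. Denote by $\mu_{jl}$ the bracket \eqref{eq:bracket} with $j$ entries $q$, with $2l+2$ entries $p$ and with $d-1-j-2l$ entries $1$. Then
\begin{equation}\label{eq:sum}
\sum_{j+2l\le d-1}\frac{(d-1)!}{j!\,(2l)!\,(d-1-j-2l)!}\;\mu_{jl}=\alpha_{d-1}\,\mu_{00}\, .
\end{equation}
Since $d\ge4$, the terms with $j+l\le1$ have an entry $1$, which we use as the weight. With \eqref{eq:small} we find
\[
\mu_{00}=\gamma\, ,\qquad\mu_{10}=\int\langle QR\rangle=O(\varepsilon\delta^2)\, ,\qquad\mu_{01}=\int\langle R^2\rangle\, .
\]
If $j+l\ge2$, we use $p$ as the weight and obtain
\[
\mu_{jl}=\int p\,\langle A\,Q^jR^l\rangle=O(\varepsilon\delta^2)\, .
\]
Thus \eqref{eq:sum} and \eqref{eq:alpha} give $\int\langle R^2\rangle=\gamma^2+O(\varepsilon\delta^2)$. As $\int\langle T^2\rangle=\int\langle R^2\rangle-\gamma^2$, Lemma \ref{lem:HR} and \eqref{eq:small} yield
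\begin{equation}\label{eq:T}
\|T\|^2\le C\varepsilon\delta^2\, .
\end{equation}

\emph{Conclusion.} At almost every point, $A$ has two eigenvalues $a_1,a_2$ with $a_1a_2\ge0$. In a basis of eigenvectors, the coefficient of $T$ which belongs to these two directions is $2(a_1a_2-\gamma)$. By \eqref{eq:gamma} it is at least $2|\gamma|$. Hence $|\gamma|\le C\|T\|$. From \eqref{eq:small} and \eqref{eq:T} we now get
\[
\delta\le\|Q\|+\|T\|+C|\gamma|\le C\sqrt\varepsilon\,\delta\, .
\]
For small $\varepsilon$ this forces $\delta=0$. Then $Q=0$, so the even function $q$ vanishes. Also $\gamma=0$, so $p$ is linear. Therefore $K$ is a ball.
\end{proof}

\end{document}
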